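# A short proof of Atkinson's formula for measure-valued potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luger, Teschl and Wöhrer extended Atkinson's high-energy formula for the Weyl function to Schrödinger operators whose potential is a measure. We give a one-page proof with an explicit error bound. It works directly with the Weyl solution and uses two integrations, one sign condition and Gronwall's inequality. It needs no Weyl circles, Riccati equation or expansion of a fundamental system. We also determine exactly along which sequences with $\operatorname{Im}z\to\infty$ the theorem is true. The proof covers all of them.

## 1. Setting and result

Let $0<b\le\infty$, and let $\chi$ be a real, locally finite Borel measure on $[0,b)$. Consider $-d^2/dx^2+\chi$ with a Dirichlet condition at $0$ and, in the limit-circle case, a self-adjoint boundary condition at $b$. For $\operatorname{Im}z>0$ write
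$$
k=\sqrt{-z}=\kappa-i\beta,\qquad \kappa,\beta>0,\qquad\text{so that}\quad \operatorname{Im}z=2\kappa\beta\le |k|^2 .
$$

The *Weyl solution* $u$ is the solution of
$$
du'=k^2u\,dx+u\,d\chi,\qquad u(0)=1, \tag{1}
$$
that is square integrable and satisfies the boundary condition at $b$, if there is one. The *Weyl function* is $m(z)=u'(0)$.

We use the conventions of [7]. The function $u$ is locally absolutely continuous, $u'$ is left continuous, and (1) means that $u'(x)-u'(0)$ is the integral of the right-hand side over $[0,x)$. An atom of $\chi$ at $0$ is allowed.

The only fact from Weyl theory that we need is
$$
\operatorname{Im}\big(\overline{u(x)}\,u'(x)\big)=\operatorname{Im}z\int_x^b|u|^2\,dy\ \ge\ 0,\qquad 0\le x<b. \tag{2}
$$
This is the Lagrange identity for $u$ and $\bar u$. The boundary term at $b$ vanishes by self-adjointness. See [3] for this standard background.

For $x_0\in(0,b)$ put
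$$
R(z)=m(z)+k+\int_{[0,x_0)}e^{-2ky}\,d\chi(y),\qquad \varepsilon(z)=|k|\,e^{-\kappa x_0}.
$$

**Theorem 1.** *Let $x_0\in(0,b)$ and $|\chi|([0,x_0))\le V<\infty$. There is a number $T$, depending only on $V$ and $x_0$, such that*
$$
|R(z)|\le\frac{2V+20}{|z|^{1/2}}\left(\varepsilon(z)+\int_{(0,x_0)}e^{-\kappa y}\,d|\chi|(y)\right) \tag{3}
$$
*whenever $\operatorname{Im}z\ge T$ and $\varepsilon(z)\le1$. In particular, for these $z$,*
$$
|R(z)|\le(2V+20)(V+1)\,|z|^{-1/2}. \tag{4}
$$
*Moreover, as $\operatorname{Im}z\to\infty$ with $\varepsilon(z)\to0$,*
$$
m(z)=-\sqrt{-z}-\int_{[0,x_0)}e^{-2\sqrt{-z}\,y}\,d\chi(y)+o(z^{-1/2}). \tag{5}
$$

The expansion (5), together with a bound (4) whose constant depends only on the total variation, is the main theorem of Luger, Teschl and Wöhrer [7, Theorem 3.3].

**The condition on $\varepsilon$.** It holds automatically in every sector $\delta\le\arg z<\pi$ with $\delta>0$, because there $\kappa\ge|k|\sin(\delta/2)$. It only prevents $z$ from staying too close to the positive real axis.

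In [7] the limit is written simply as $\operatorname{Im}z\to\infty$. Read with no further restriction, that statement is false, as we show in Section 3. A restriction is implicit in the proof in [7], which treats a term $O(ze^{-2kx_0})$ as $o(z^{-1/2})$. That step requires $|k|\varepsilon^2\to0$, which is stronger than our condition.

Nothing is lost by our formulation. By Proposition 2 below, $\varepsilon\to0$ along every sequence on which the statement of [7] is true.

### Earlier results and proofs

For locally integrable potentials and nonreal sectors, Marchenko [8] proved $m=-k(1+o(1))$, Everitt [5] proved $m=-k+o(1)$, and Atkinson [1] proved (5). Atkinson's method has two parts. One estimates the radius of a Weyl circle, and one locates a point inside it by solving a Riccati equation. Gesztesy and Simon [6, §3] give a quantitative account. For such potentials the method also reaches regions near the negative axis where $\operatorname{Im}z\not\to\infty$, which are considered neither in [7] nor here.

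Later, Eichinger and Lukić [4, §3] obtained uniform asymptotics for locally integrable potentials, again from Weyl circles and expansions of solutions. Zhang [10] obtained expansions closer to the real axis for bounded potentials with bounded derivatives, using diagonalization and a Riccati fixed-point argument.

For measures, Ben Amor and Remling [2, Lemma 5.1] proved a Neumann analogue with a weaker error term. The full result is that of [7], whose proof is the simplest earlier one that I know of. It has three stages:

1. Expand both fundamental solutions and their derivatives to second order, and compute the limits of the four error terms.
2. Use Weyl circles to replace $m$ by a quotient of these four functions.
3. Expand the quotient. In a "long but straightforward computation", the second-order terms cancel.

### What is new

The proof below dispenses with all three stages. The key observation is that (2) gives the pointwise inequality
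$$
\beta|u|\le|ku-u'|.
$$
This turns the equation for $ku-u'$ into a scalar Gronwall inequality, and it follows that $u(x)=e^{-kx}+O(1/k)$. Inserting this first-order estimate into an exact formula for $R$ finishes the proof. No second-order term is ever computed. The explicit bound (3) and the exact range of validity in Section 3 are by-products not contained in [7].

The other ingredients are classical. The variables $ku\pm u'$ diagonalize the free equation. Step 2 below is a form of the Green's function equation, whose iteration underlies [9]. Using the sign (2) to control the influence of the potential beyond $x_0$ is Atkinson's idea, which he implemented through Weyl circles.

## 2. Proof of Theorem 1

We use Gronwall's inequality in the following form. Let $\nu$ be a positive measure on $[0,x_0)$ of finite mass $N$. If $f\ge0$ is bounded and Borel, and $f(x)\le a+\int_{[0,x)}f\,d\nu$ on $[0,x_0]$, then $f(x_0)\le ae^N$. To prove it, iterate the inequality. The set $\{y_1>\dots>y_n\}$ has $\nu^{\otimes n}$-measure at most $N^n/n!$, because its $n!$ permuted copies are disjoint.

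Put
$$
p=ku+u',\qquad q=ku-u'.
$$
Then $p+q=2ku$, $\;p(0)=m+k$, and $q(0)=2k-p(0)$. By (1),
$$
d(e^{-kx}p)=e^{-kx}u\,d\chi,\qquad d(e^{kx}q)=-e^{kx}u\,d\chi .
$$
Integrate the first identity over $[x,x_0)$ and the second over $[0,x)$. For $0\le x\le x_0$ this gives
$$
p(x)=e^{-k(x_0-x)}p(x_0)-\int_{[x,x_0)}e^{-k(y-x)}u(y)\,d\chi(y), \tag{6}
$$
$$
q(x)=e^{-kx}q(0)-\int_{[0,x)}e^{-k(x-y)}u(y)\,d\chi(y). \tag{7}
$$
Every exponential in (6) and (7) has modulus at most $1$.

**Step 1: the boundary value $p(x_0)$.** By (2),
$$
\operatorname{Im}(\bar uq)=-\beta|u|^2-\operatorname{Im}(\bar uu')\le-\beta|u|^2 .
$$
Hence $|u|\le|q|/\beta$, and so $|p|=|2ku-q|\le3|k||q|/\beta$. By (7), the function $f(x)=e^{\kappa x}|q(x)|$ satisfies
$$
f(x)\le|q(0)|+\frac1\beta\int_{[0,x)}f\,d|\chi| .
$$
Gronwall's inequality now yields
$$
|p(x_0)|\le \theta\,\frac{|q(0)|}{|k|},\qquad\text{where}\quad \theta=\frac{3|k|^2}{\beta}\,e^{V/\beta-\kappa x_0}. \tag{8}
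$$

Let $\operatorname{Im}z\ge T$ and $\varepsilon\le1$. Then $\theta\le5$ if $T=T(V,x_0)$ is large enough:

- If $\beta\ge\kappa$, then $|k|\le\sqrt2\,\beta$, so $\theta\le3\sqrt2\,e^{V/\beta}$. Here $3\sqrt2<5$ and $\beta\ge\sqrt{T/2}$.
- If $\beta\le\kappa$, use $|k|^2\le2\kappa^2$ and $1/\beta\le2\kappa/T$. For $T\ge4V/x_0$ we get $\theta\le12\,T^{-1}\kappa^3e^{-\kappa x_0/2}$, and $\kappa^3e^{-\kappa x_0/2}$ is bounded for $\kappa>0$.

We also take $T\ge(2V+10)^2$, so that $|k|\ge2V+10$.

**Step 2: $u$ is close to $e^{-kx}$.** Consider the finite number
$$
B=|p(x_0)|+\int_{[0,x_0)}|u|\,d|\chi| .
$$
By (6), $|q(0)-2k|=|p(0)|\le B$. Adding (6) and (7) gives $|2ku(x)-e^{-kx}q(0)|\le B$. Together these give
$$
|u(x)-e^{-kx}|\le B/|k|,\qquad 0\le x\le x_0. \tag{9}
$$
Insert (8) and (9) into the definition of $B$:
$$
B\le 5\,\frac{2|k|+B}{|k|}+V\Big(1+\frac B{|k|}\Big)=V+10+\frac{V+5}{|k|}\,B\le V+10+\frac B2 .
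$$
Therefore $B\le2V+20$.

**Step 3: the remainder.** Since $p(0)=m+k$, formula (6) at $x=0$ says that
$$
R(z)=e^{-kx_0}p(x_0)-\int_{(0,x_0)}e^{-ky}\big(u(y)-e^{-ky}\big)\,d\chi(y).
$$
The point $y=0$ has been omitted because the integrand vanishes there. Now $|p(x_0)|\le B$, (9) and $B\le2V+20$ give (3), and hence (4).

Finally, if $\operatorname{Im}z\to\infty$ and $\varepsilon\to0$, then $|k|\to\infty$ and hence $\kappa\to\infty$. The integral in (3) tends to $0$ by dominated convergence. This proves (5). $\qquad\blacksquare$

## 3. The exact range of validity

This section is not needed for the proof. It shows that Theorem 1 contains the theorem of [7] along every sequence on which that theorem is true.

**Proposition 2.** *Fix $b\in(0,\infty]$, and let $z$ run through a sequence with $\operatorname{Im}z\to\infty$. The following are equivalent.*

1. *$R(z)=o(z^{-1/2})$ for every $\chi$, every boundary condition at $b$, and every $x_0\in(0,b)$.*
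2. *The same holds with $O(z^{-1/2})$ in place of $o(z^{-1/2})$.*
3. *$|k|e^{-\kappa x}\to0$ for every $x>0$.*

*Proof.* Theorem 1 shows that 3 implies 1, and clearly 1 implies 2.

Assume 2 and let $x>0$. Choose $0<a<a'<b$ with $2a<x$, and take $\chi=\delta_a$. The remainders for $x_0=a'$ and $x_0=a$ differ by $e^{-2ka}$. Thus $|k|e^{-2\kappa a}$ is bounded. Since $|k|\to\infty$, this forces $\kappa\to\infty$, and therefore
$$
|k|e^{-\kappa x}=|k|e^{-2\kappa a}\,e^{-\kappa(x-2a)}\to0. \qquad\blacksquare
$$

For example, $k=1-in$ gives $\operatorname{Im}z=2n\to\infty$ but violates condition 3. So $\operatorname{Im}z\to\infty$ alone is not sufficient.

The range can also be determined when a single $x_0$ is fixed and the operator varies.

**Proposition 3.** *Fix $x_0>0$ and a sequence with $\operatorname{Im}z\to\infty$. Then (5) holds along it for all operators with $b>x_0$ if and only if $|k|e^{-\kappa\ell}\to0$ for every $\ell>x_0$.*

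*Proof.* For necessity, take $\chi=0$ and a Dirichlet condition at $b=\ell$. Then $m=-k\coth(k\ell)$, so
$$
|kR(z)|=\frac{2|k|^2}{|e^{2k\ell}-1|}\ge\big(|k|e^{-\kappa\ell}\big)^2. \tag{10}
$$

For sufficiency, choose $\ell$ with $x_0<\ell<\min(b,2x_0)$, and apply Theorem 1 with $\ell$ in place of $x_0$. The two remainders differ by
$$
\int_{[x_0,\ell)}e^{-2ky}\,d\chi(y)=O(e^{-2\kappa x_0})=O(e^{-\kappa\ell})=o(1/k).\qquad\blacksquare
$$

Letting $\ell\downarrow x_0$ in (10) shows also that a bound $|kR(z)|\le C(V)$, valid at a given $z$ for all operators, forces $\varepsilon(z)^2\le C(0)$. So the uniform estimate (4) requires $\varepsilon$ to be bounded. Conversely, any bound suffices. If $\varepsilon\le A$ with $A\ge1$, the proof in Section 2 gives $\theta\le5A$, and hence (3) with $2V+20A$ in place of $2V+20$ and with $T$ depending also on $A$.

## References

[1] F. V. Atkinson, *On the location of the Weyl circles*, Proc. Roy. Soc. Edinburgh Sect. A **88** (1981), 345–356.

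[2] A. Ben Amor and C. Remling, *Direct and inverse spectral theory of one-dimensional Schrödinger operators with measures*, Integral Equations Operator Theory **52** (2005), 395–417.

[3] J. Eckhardt and G. Teschl, *Sturm–Liouville operators with measure-valued coefficients*, J. Anal. Math. **120** (2013), 151–224.

[4] B. Eichinger and M. Lukić, *Stahl–Totik regularity for continuum Schrödinger operators*, arXiv:2001.00875.

[5] W. N. Everitt, *On a property of the m-coefficient of a second-order linear differential equation*, J. London Math. Soc. (2) **4** (1972), 443–457.

[6] F. Gesztesy and B. Simon, *A new approach to inverse spectral theory, II. General real potentials and the connection to the spectral measure*, Ann. of Math. **152** (2000), 593–643.

[7] A. Luger, G. Teschl and T. Wöhrer, *Asymptotics of the Weyl function for Schrödinger operators with measure-valued potentials*, Monatsh. Math. **179** (2016), 603–613; arXiv:1412.0458.

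[8] V. A. Marchenko, *Some questions in the theory of one-dimensional second-order linear differential operators. I*, Trudy Moskov. Mat. Obšč. **1** (1952), 327–420.

[9] B. Simon, *A new approach to inverse spectral theory, I. Fundamental formalism*, Ann. of Math. **150** (1999), 1029–1057.

[10] S. Zhang, *Asymptotics of Titchmarsh–Weyl functions near the real axis and an application to the KdV hierarchy*, arXiv:2608.06034.
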